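\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Prob}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{\mathcal S}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{step}{Step}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}

\begin{document}

\title[Sharp rates for truncated branching random walks]
{Sharp rates for the approximation of the\\ critical parameters of branching random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We truncate a branching random walk on an infinite quasi-transitive graph by allowing at most $m$ particles per vertex, and we determine how fast the critical parameters converge as $m\to\infty$. For symmetric weights, the error in both the weak and the strong parameter is of order $m^{-2}$ if the graph has linear growth, is $\exp(-(1+o(1))\sqrt{m/\kappa})$ if it has quadratic growth, and is $\exp(-(\theta+o(1))m)$ in all other cases. We identify $\kappa$ and $\theta$. For the weak parameter, symmetry may be replaced by unimodularity, and the error is $O(m^{-2})$ without either assumption.
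\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A branching random walk (BRW) describes a population whose individuals occupy the vertices of a graph, reproduce onto neighbouring vertices and die, independently of one another. Independence makes the model tractable, but it lets any number of individuals crowd onto one vertex. A habitat with finite resources has a carrying capacity, and one would like to know how large this capacity must be for the predictions of the BRW to be accurate.

The environment is a weighted graph $(X,\mu)$, where $\mu(x,y)>0$ exactly when there is an oriented edge from $x$ to $y$. In the BRW $\{\eta_t\}_{t\ge0}$ with parameter $\lambda$, a particle at $x$ dies at rate $1$ and places a child at $y$ at rate $\lambda\mu(x,y)$. The process started from one particle survives globally if with positive probability it never dies out. It survives locally if with positive probability it occupies a given vertex at arbitrarily large times. The thresholds in $\lambda$ for these two properties are the weak parameter $\lambda_w$ and the strong parameter $\lambda_s$. Suppressing all births onto vertices which already hold $m$ particles gives the process BRW$_m$, denoted by $\{\eta^m_t\}_{t\ge0}$, with thresholds $\lambda^m_w$ and $\lambda^m_s$.

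Bertacchi and Zucca \cite{BZ} proved that $\lambda_s^m\to\lambda_s$ on infinite quasi-transitive graphs. They obtained $\lambda_w^m\to\lambda_w$ when moreover $\lambda_w=\lambda_s$, as well as on $\Z^d$ and on homogeneous trees, and asked whether this holds on all quasi-transitive graphs. Zucca \cite{Z} proved analogous results in discrete time. Still in discrete time, M\"uller \cite{M} treated global survival for symmetric walks on all Cayley graphs. These results give no rate of convergence. Sharp rates are known for a different mean-field limit, that of the long range contact process \cite{BDS,DP}.

Here we determine the rate. Let $*$ stand for $w$ or $s$. If $(X,\mu)$ is infinite and quasi-transitive and $\mu$ is symmetric, then
\begin{equation}\label{eq:main}
\lambda^m_*-\lambda_*=
\begin{cases}
\Theta(m^{-2})&\text{if $X$ has linear growth,}\\
\exp\big(-(1+o(1))\sqrt{m/\kappa}\,\big)&\text{if $X$ has quadratic growth,}\\
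\exp\big(-(\theta_*+o(1))m\big)&\text{otherwise}
\end{cases}
\end{equation}
(Theorems \ref{th:high} and \ref{th:low}). The constant $\kappa$ is explicit. For instance, for the simple random walk on $\Z^2$,
\[
\lambda^m_*=1+\exp\big(-(1+o(1))\sqrt{2\pi m}\,\big).
\]
The constant $\theta_*\in(0,\infty)$ is the threshold for the finiteness of $\E e^{\theta\eta_t(z)}$ at all times, in the BRW with parameter $\lambda_*$. For the weak parameter, \eqref{eq:main} also holds for non-symmetric weights on unimodular graphs, in particular for all finite range irreducible random walks on infinite groups. On every infinite quasi-transitive graph we get $\lambda^m_w-\lambda_w\le C/m^2$ (Corollary \ref{cor:all}). This is the best bound valid in the generality of the question of \cite{BZ}. For the strong parameter, symmetry cannot be dropped from \eqref{eq:main} (Remark \ref{rem:drift}).

The paper is organized as follows. Section \ref{sec:def} collects notation and known facts. In Section \ref{sec:exp} we bound exponential moments up to the threshold $\theta_*$; for small exponents on $\Z^d$, bounds of this kind are due to Lalley and Zheng \cite{LZ}. In Section \ref{sec:lower} we derive lower bounds by counting suppressed births. Section \ref{sec:weights} contains our main technique: we attach weights to the particles of the BRW$_m$ so that the mean weight evolves linearly, in the spirit of the linear systems of \cite{LS,G}. We apply it in Section \ref{sec:high} to graphs with superquadratic growth. In Section \ref{sec:low} we deal with linear and quadratic growth, where survival comes from a comparison with oriented percolation, as in \cite{BZ,BDS}. Section \ref{sec:final} lists what remains open.

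\section{Terminology and assumptions}\label{sec:def}

Throughout, $X$ is infinite, each vertex has finitely many outgoing edges (loops are allowed), and any vertex can be reached from any other along oriented edges. Moreover $(X,\mu)$ is quasi-transitive: the group $\Gamma$ of bijections of $X$ preserving $\mu$ has finitely many orbits. Each edge then lies on an oriented cycle of bounded length, so in-degrees are bounded too. We call $\mu$ symmetric if $\mu(x,y)=\mu(y,x)$, and $(X,\mu)$ unimodular if $\Gamma$ is unimodular (see \cite[Chapter 8]{LP}). The positive constants $c,C$ may depend on $(X,\mu)$ and on previously fixed parameters, but not on $m$, $\eps$, times or vertices. We write $\langle\xi,f\rangle=\sum_x\xi(x)f(x)$.

It is known \cite{BZ1,BZ} that $1/\lambda_s=\limsup_n\mu^{(n)}(x,x)^{1/n}$. Counting particles orbit by orbit gives a branching process with finitely many types, so $1/\lambda_w$ is the Perron root of the matrix induced by $\mu$ on the orbits. Having fixed $*\in\{w,s\}$, we put
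\[
B=\lambda_*\mu,\qquad \|B\|=\sup_x\sum_yB(x,y),\qquad g_t=e^{t(B-I)},\qquad\gamma(t)=\sup_{x,y}g_t(x,y).
\]
By the semigroup property,
\begin{equation}\label{eq:gamma}
\gamma(t+s)\le C\gamma(t)\qquad(t\ge0,\ 0\le s\le1).
\end{equation}
We fix $h>0$ with $Bh\le h$. For $*=s$ see \cite[Section 7]{W}. For $*=w$ we take the Perron eigenfunction, so that $Bh=h$ and $h$ is constant on orbits.

From now on the birth rates are $B(x,y)$ and the death rate is $1-\eps$, with $0\le\eps\le1/2$. Up to a time change, this corresponds to the parameter $\lambda_*/(1-\eps)$. In particular $\E^{\delta_x}\eta_t(y)=e^{\eps t}g_t(x,y)$.

We construct the BRW$_m$ from independent Poisson clocks for the death of the $k$-th particle at $x$ and for its births onto $y$. In this construction the process increases with the initial configuration and with $\eps$, and it decreases if particles or births are removed. Colouring the particles according to their ancestor, we get
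\begin{equation}\label{eq:subadd}
\E^\xi\eta^m_t(y)\le\sum_x\xi(x)\,\E^{\delta_x}\eta^m_t(y).
\end{equation}
If each suppressed birth starts an independent BRW of \emph{ghosts}, then the BRW$_m$ and the ghosts together form a BRW.

We use the following facts on the growth of the underlying non-oriented graph (see \cite[Section 5]{W} and \cite{ST}; weights and orientations can be encoded by attaching finite graphs to the edges). Either balls of radius $r$ have at least $cr^3$ vertices, and we say that the growth is \emph{superquadratic}, or their size is of order $r^d$ with $d\in\{1,2\}$. In the latter case $\Gamma$ contains a copy of $\Z^d$ acting freely with finitely many orbits.

\begin{lem}\label{lem:trans}
Let the growth be superquadratic. If $\mu$ is symmetric, or if $*=w$ and $(X,\mu)$ is unimodular, then $G:=\int_0^\infty\gamma(t)\,dt<\infty$.
\end{lem}

\begin{proof}
Let $P(x,y)=\lambda_w\mu(x,y)h(y)/h(x)$, with $h$ the Perron eigenfunction. This is a quasi-transitive stochastic matrix. By Guivarc'h's theorem \cite[Theorem 7.8]{W}, the Green function of such a matrix converges at its radius of convergence unless the growth is at most quadratic. Thus $\int_0^\infty g_t(x,x)\,dt=\sum_n\lambda_*^n\mu^{(n)}(x,x)<\infty$. If $\mu$ is symmetric, then $g_t(x,y)^2\le g_t(x,x)g_t(y,y)$ and the claim follows.

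In the unimodular case, the mass transport principle turns the left Perron vector into a function $\tilde h>0$, constant on orbits, with $\tilde hB=\tilde h$. So $P$ has the invariant measure $h\tilde h$, which is bounded above and below. The Dirichlet form of $P$ is comparable with that of the simple random walk, which satisfies the three-dimensional Nash inequality \cite[Sections 5 and 14]{W}. Nash's argument, applied to $e^{t(P-I)}$ and to its adjoint, gives $\gamma(t)\le Ct^{-3/2}$.
\end{proof}

When $d\in\{1,2\}$ we take $*=w$, identify $X$ with $\Z^d\times X_0$ for a finite set $X_0$, and write $\bar x$ for the first coordinate of $x$. Let $\tilde h>0$ be periodic with $\tilde hB=\tilde h$ and $\sum_{X_0}h\tilde h=1$. The local limit theorem provides a drift $v\in\R^d$ and a positive definite matrix $\Sigma$ such that, for $t\ge1$,
\begin{equation}\label{eq:llt}
\begin{gathered}
g_t(x,y)=h(x)\tilde h(y)\,n_t(\bar y-\bar x-tv)+r_t(x,y),\\
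|r_t(x,y)|\le Ct^{-(d+1)/2},\qquad\sum_xr_t(x,y)^2\le Ct^{-1-d/2},
\end{gathered}
\end{equation}
where $n_t$ is the centred Gaussian density with covariance $t\Sigma$. Indeed, perturbation of the Perron root as in \cite{KS,IKK} shows that the Fourier transform of $r_t$ at $\phi\in[-\pi,\pi]^d$ is $O((|\phi|+t|\phi|^3)e^{-ct|\phi|^2}+e^{-ct})$, and the two bounds follow by inversion and by Plancherel's identity. If $\mu$ is symmetric, then $v=0$. The walk $S$ with transition function $g_t(x,y)h(y)/h(x)$ is such that $\bar S_t-tv$ is a martingale up to a bounded term. Hence
\begin{equation}\label{eq:doob}
\Prob_x\Big(\sup_{s\le t}|\bar S_s-\bar x-sv|>A\sqrt t\Big)\le C/A^2\qquad(t\ge1).
\end{equation}
We put $W^A_t(z)=\{x:|\bar z-\bar x-tv|\le A\sqrt t\}$. By periodicity, $g_t(\cdot,z)$ has bounded mass, of which at most $C/A^2$ lies outside $W_t^A(z)$. For $d=2$ we define
\begin{equation}\label{eq:kappa}
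\kappa(z)=\frac{\tilde h(z)}{4\pi\sqrt{\det\Sigma}}\sum_{x\in X_0}\tilde h(x)h(x)^2,\qquad\kappa=\max_z\kappa(z).
\end{equation}
By \eqref{eq:llt} and $Bh=h$,
\begin{equation}\label{eq:coll}
\sum_x\frac{\tilde h(x)}{\tilde h(z)}\,g_t(x,z)\,(Bg_t)(x,z)\sim\frac{\kappa(z)}t\qquad(t\to\infty).
\end{equation}

\section{Exponential moments}\label{sec:exp}

Given $\varphi\ge0$, the function $u_t(x)=\E^{\delta_x}\prod_y(1+\varphi(y))^{\eta_t(y)}-1$ is the minimal nonnegative solution of the backward equation
\begin{equation}\label{eq:back}
\partial_tu=(B-I+\eps)u+u\,Bu,\qquad u_0=\varphi.
\end{equation}
It agrees with the unique solution in $\ell^\infty(X)$ as long as one of the two stays bounded. For $\varphi=a\delta_z$ we denote it by $u^{a,z}_t$. In the rest of this section $\eps=0$. We define
\[
\theta_*=\sup\{\theta\ge0:\ \E^{\delta_x}e^{\theta\eta_t(z)}<\infty\text{ for all }x,z\in X,\ t\ge0\}.
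\]
For fixed $z$, the coefficient of $a^k$ in $u_t^{a,z}(x)$ is $b_k(t,x)=\E^{\delta_x}\binom{\eta_t(z)}k$. Thus $b_1(t)=g_t(\cdot,z)$ and, for $k\ge2$,
\begin{equation}\label{eq:rec}
b_k(t)=\sum_{j=1}^{k-1}\int_0^tg_{t-s}\big(b_j(s)\,Bb_{k-j}(s)\big)\,ds.
\end{equation}

\begin{lem}\label{lem:basic}
\begin{enumerate}
\item $b_k(t,x)\le\big(\|B\|\int_0^t\gamma\big)^{k-1}g_t(x,z)$.
\item There is $q>0$ such that $\Prob^{\delta_x}(\eta_1(x)\ge k)\ge q^k$ for all $x$ and $k$.
\end{enumerate}
In particular $\theta_*<\infty$, and $\theta_*\ge\log(1+1/(\|B\|G))>0$ when $G<\infty$.
\end{lem}

\begin{proof}
Part (1) follows by induction from \eqref{eq:rec}, bounding $Bb_{k-j}(s)$ by its supremum. For (2), let $r$ be such that every vertex lies on a cycle of length at most $r$. Then $\Prob^{\delta_x}(\eta_t(x)\ge2)\ge ct^r$ for $t\le1$. Ask the initial particle to live for a time $2^{-n}$. Then, for $j=0,\dots,n-1$, ask each of $2^j$ particles at $x$ to double in a time $2^{j-n}$. This gives $\eta_1(x)\ge2^n$ with probability at least $e^{-1}\prod_j(c2^{(j-n)r})^{2^j}\ge e^{-C2^n}$.
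\end{proof}

The next lemma shows that the mere finiteness of exponential moments implies a bound which is uniform in time.

\begin{lem}\label{lem:unif}
If $0<a<e^{\theta_*}-1$, then $u^{a,z}_t(x)\le C_0\,g_t(x,z)$ for all $t,x,z$, where $C_0$ depends only on $a$ and $(X,\mu)$.
\end{lem}

\begin{proof}
Let $0<\alpha<e^{\theta_*}-1$ and $u=u^{\alpha,z}$. By Lemma \ref{lem:basic}(2), $1+u_{t+1}(x)\ge q^k(1+u_t(x))^k$ for all $k$. Hence $u\le1/q$. By convexity in $\alpha$, the derivative $u'=\partial_\alpha u$ is bounded too. We write the equations for $u$ and $u'$ as
\[
\partial_tu=-u+\tfrac12(Bu)\,u+(1+\tfrac u2)Bu,\qquad
\partial_tu'=-u'+(Bu)\,u'+(1+u)Bu'.
\]
Let $\nu$ be the measure on paths $(\pi_s)_{s\le t}$ from $x$ to $z$ which gives the density $e^{-t}\prod_jB(x_{j-1},x_j)$ to the path that jumps from $x_{j-1}$ to $x_j$ at time $t_j$. Its total mass is $g=g_t(x,z)$. The Feynman--Kac formula gives $u_t(x)=\alpha\int\Phi_{1/2}\,d\nu$ and $u_t'(x)=\int\Phi_1\,d\nu$, where
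\[
\Phi_\beta=\exp\Big(\beta\int_0^tBu_{t-s}(\pi_s)\,ds\Big)\prod_j\big(1+\beta u_{t-t_j}(x_{j-1})\big).
\]
Choose $\delta\in(0,1]$ such that $(1+y/2)^{1+\delta}\le1+y$ for $y\in[0,1/q]$. Then $\Phi_{1/2}^{1+\delta}\le\Phi_1$. By Jensen's inequality, $R(\alpha)=u_t(x)/(\alpha g)$ satisfies
\[
\alpha R'=u_t'(x)/g-R\ge R^{1+\delta}-R .
\]
This means that $\alpha^{-\delta}(1-R(\alpha)^{-\delta})$ is nondecreasing. Fixing $a_1\in(a,e^{\theta_*}-1)$, we get $1-R(a)^{-\delta}\le(a/a_1)^\delta<1$, which bounds $R(a)$.
\end{proof}

\section{Counting the suppressed births}\label{sec:lower}

Run the BRW$_m$ with $\eps=0$ from $\delta_x$. Let $\cS_T(x)$ be the expected number of births suppressed before time $T$, where a birth onto $y$ is counted with weight $h(y)/h(x)$.

\begin{lem}\label{lem:loss}
For $T\ge1$ we have $\lambda^m_*-\lambda_*\ge\frac{\lambda_*}{4T}\inf_x\cS_T(x)$. Moreover, with $\eps=0$,
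\begin{equation}\label{eq:excess}
\cS_T(x)\ge\sum_z\frac{h(z)}{h(x)}\,\E^{\delta_x}(\eta_T(z)-m)_+ .
\end{equation}
\end{lem}

\begin{proof}
By monotonicity, a birth which is suppressed for $\eps=0$ is also suppressed for $\eps>0$. Since $Bh\le h$, Dynkin's formula gives
\[
\E^{\delta_x}\langle\eta^m_T,h\rangle\le h(x)\Big(1+\eps\int_0^Te^{\eps t}dt-\cS_T(x)\Big)=h(x)\big(e^{\eps T}-\cS_T(x)\big).
\]
In particular $S=\inf_x\cS_T(x)\le1$. Suppose $S>0$ and take $\eps=S/(4T)$. The right-hand side is at most $(1-S/2)h(x)$, so $\E^{\delta_x}\langle\eta^m_t,h\rangle$ decays exponentially by \eqref{eq:subadd}. Hence the expected number of births onto each vertex is finite, and the process dies out locally. If $*=w$, then $\inf h>0$ and it dies out globally. Thus $\lambda_*^m\ge\lambda_*/(1-\eps)$.

For \eqref{eq:excess}, note that there are at least $(\eta_T(z)-m)_+$ ghosts at $z$, and that the family of a ghost born at $y$ has expected $h$-mass at most $h(y)$.
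\end{proof}

\begin{lem}\label{lem:explower}
We have $\lambda_*^m-\lambda_*\ge\exp(-(\theta_*+o(1))m)$.
\end{lem}

\begin{proof}
Let $\eps=0$ and $\theta'>\theta>\theta_*$. Choose $x_0,z_0,t$ with $\E^{\delta_{x_0}}e^{\theta\eta_t(z_0)}=\infty$. There is $n\ge1$ such that $q\,\Prob^{\delta_{x_0}}(\eta_t(z_0)\ge n)\ge e^{-\theta'n}$. By Lemma \ref{lem:basic}(2) and the branching property, $\Prob^{\delta_{x_0}}(\eta_{t+1}(z_0)\ge kn)\ge e^{-\theta'kn}$ for all $k$. Every $x$ is within bounded distance of a translate of the pair $(x_0,z_0)$, and the values of $h$ at bounded distance are comparable. Hence \eqref{eq:excess} gives $\cS_{t+2}(x)\ge ce^{-\theta'm}$ for all $x$, and Lemma \ref{lem:loss} applies.
\end{proof}

\begin{rem}\label{rem:drift}
Let $\mu$ be translation invariant on $\Z^d$, $d\ge1$, with $\sum_yy\,\mu(0,y)\ne0$. Then $\lambda_s^m-\lambda_s\ge c(\log m)^{-2}$ for large $m$, a correction of the type found by Brunet and Derrida \cite{BD} for front velocities. Indeed, $\sum_y\mu(0,y)e^{-\zeta\cdot y}$ attains its minimum $1/\lambda_s$ at some $\zeta\neq0$. With $h(x)=e^{-\zeta\cdot x}$, the measure $g_T(0,z)h(z)$ is the law of a centred random walk. Let $\sqrt T=2\log m/|\zeta|$ and $D=\{z:|z|\le2\sqrt T,\ \zeta\cdot z\ge|\zeta|\sqrt T\}$. By \eqref{eq:excess} and the central limit theorem,
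\[
\cS_T(0)\ge\sum_{z\in D}h(z)(g_T(0,z)-m)\ge c-CT^{d/2}/m .
\]
\end{rem}

\section{The comparison with a weighted process}\label{sec:weights}

In this section we assume $G<\infty$. We fix $0<\theta<\theta_*$, take $m$ large and put $\eps=e^{-\theta m}$.

Start with one particle of weight $1$ at a vertex $o$. Weights decay exponentially at rate $\eps$, and a child receives the current weight of its parent. When a birth brings a vertex to $m+1$ particles, \emph{the two lightest particles there merge into one, which carries the sum of their weights}. The occupation numbers form the BRW$_m$. We denote by $x_i$ and $w_i$ the positions and weights of the particles alive at the time under consideration.

The drift of $\sum_iw_i^r$, $r\ge1$, is at most $C(m,r)\sum_iw_i^r$, and the number of particles has moments of all orders. So all the moments used below are finite. Merging preserves the total weight at a vertex, while death and decay together remove weight at rate $1$. Therefore $\sum_iw_i\,(g_{t-s}\varphi)(x_i)$ is a martingale in $s\le t$ for every bounded $\varphi$.

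A \emph{test function} is a bounded positive function $f_t(x)$, Lipschitz in $t$, such that
\[
\partial_tf_t+(B-I)f_t\le0,\qquad Bf_t\le2f_t .
\]
We write $F=f_0(o)$, so that $\E\sum_iw_if_t(x_i)\le F$.

Given $L\ge2$, let $\gamma_L=\gamma\mathbf 1_{[L-1,\infty)}$ and $G_L=\int\gamma_L$. With $\star$ denoting convolution on $[0,\infty)$, define
\[
K=\frac{\gamma}{4G}+\frac{\gamma_L}{4G_L},\qquad\psi=e^{-\eps t/2}\star\sum_{n\ge0}K^{\star n}.
\]
Then $\int K=1/2$ and $\int\psi=4/\eps$. The function $e^{\eps t/2}\psi(t)$ is continuous, nondecreasing and equal to $1$ at $t=0$. Since $K\star\psi\le\psi$,
\begin{equation}\label{eq:psi}
\gamma\star\psi\le4G\psi,\qquad\gamma_L\star\psi\le4G_L\psi .
\end{equation}

\begin{lem}\label{lem:weights}
There is $L$ such that, for all sufficiently large $m$, all test functions and all $t\ge0$,
\[
\E\sum_iw_i^2f_t(x_i)\le2F\psi(t).
\]
\end{lem}

We prove the lemma in four steps. Fix $\theta<\theta_1<\theta_2<\theta_*$. Let $C_0$ be the constant of Lemma \ref{lem:unif} for $a=e^{\theta_2}-1$, and fix $\delta\in(0,1/2)$ such that $\theta':=\theta_1-C_0\delta>\theta$. For $p\ge2$, to be chosen later, define $y(t)$ by
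\[
y(t)^p=F^{-1}\,\E\sum_iw_i^{p+1}f_t(x_i).
\]
By H\"older's inequality it suffices to show $y\le2\psi$. In Steps \ref{st:1}--\ref{st:3} the constants do not depend on $p$, $L$ or $f$. Let $\omega_t(z)$ be the second smallest weight at $z$ if $z$ holds $m$ particles, and $0$ otherwise.

\begin{step}\label{st:1}
$\displaystyle(y^p)'\le-p\eps y^p+Cm2^pF^{-1}\sum_zf_t(z)\,\E\,\omega_t(z)^{p+1}$.
\end{step}

Decay and death contribute $-(p+1)\eps-(1-\eps)=-p\eps-1$ times $y^p$. Births and the time derivative of $f$ contribute at most $y^p$. Births onto $z$ are attempted at rate at most $Cm$. If $z$ is full, both merging particles have weight at most $\omega_t(z)$, so the merging increases $\sum_iw_i^{p+1}$ by at most $(2\omega_t(z))^{p+1}$. This proves Step \ref{st:1}.

\medskip
To estimate $\omega_t(z)$ we use the smoothed kernel $\bar g_r=\sum_{n\ge0}k_0^{-n}B^ng_r$, where $k_0=2\max(2,\|B\|)$. It satisfies
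\begin{equation}\label{eq:gbar}
g_r\le\bar g_r\le2\gamma(r),\qquad B\bar g_r\le k_0\bar g_r,\qquad\bar g_{t-s}f_t\le2f_s .
\end{equation}
For fixed $t$ and $z$ consider the martingale $M_s=M_s^{t,z}=\sum_iw_i\,\bar g_{t-s}(x_i,z)$, $0\le s\le t$. Let $\widehat M_s=\sup_{r\le s}M_r$, with $\widehat M_s=0$ for $s<0$. The next step is a distribution function inequality of the kind used in \cite{Bu}.

\begin{step}\label{st:2}
For every $\ell>0$,
\[
\Prob(\omega_t(z)\ge\ell)\le\Prob(\widehat M_{t-L}\ge\delta m\ell)+Ce^{-\theta'm}\,\Prob(\widehat M_t\ge\delta m\ell).
\]
\end{step}

For $0\le r\le L$ let $V_r=e^{\eps(r-L)}u_r^{a,z}$, where $u^{a,z}$ is the function of Lemma \ref{lem:unif}, computed with death rate $1$. Then $\partial_rV\ge(B-I+\eps)V+VBV$ and $V_r\le C_0g_r(\cdot,z)\le C$. For large $m$ we also have $1+V_0(z)\ge e^{\theta_1}$. Put $\rho_i=\min(w_i/\ell,1)$ and
\[
\Pi_s=\prod_i\big(1+\rho_iV_{t-s}(x_i)\big),\qquad(t-L)_+\le s\le t .
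\]
This is a supermartingale. Indeed, decay and merging can only decrease $\Pi$. The death of particle $i$, its births and the time derivative of its factor contribute to the drift a positive multiple of
\[
\big(-(1-\eps)V+(1+\rho_iV)BV-\partial_rV\big)(x_i)\le0 .
\]
If $\omega_t(z)\ge\ell$, then $m-1$ particles at $z$ have weight at least $\ell$. In this case $\Pi_t\ge e^{\theta_1(m-1)}$, and $\tau=\inf\{s:M_s\ge\delta m\ell\}$ is at most $t$. The event $\{\tau\le t-L\}$ gives the first term of the claim. On $\{t-L<\tau\le t\}$ we have $\Pi_\tau\le Ce^{C_0\delta m}$. This is because $\Pi_s\le\exp(C_0M_s/\ell)$, a jump multiplies $\Pi$ by at most $C$, and $\Pi_\tau\le C$ if $\tau=0$. The maximal inequality for $\Pi$ after time $\tau$ gives the second term.

\begin{step}\label{st:3}
Fix $t$ and let $N(s)^p=F^{-1}\sum_zf_t(z)\,\E(M^{t,z}_s)^{p+1}$. If $y\le2\psi$ on $[0,t]$, then
\[
N(t)\le C_1p\,\psi(t),\qquad\text{and}\qquad N(t-L)\le C_1p\,G_L\psi(t)\quad\text{if }t\ge L .
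\]
\end{step}

By \eqref{eq:gbar}, the jumps $\Delta$ of $M_s$ caused by particle $i$ satisfy $|\Delta|\le2\gamma(t-s)w_i$, and the sum of $|\Delta|$ times the jump rate is at most $Cw_i\bar g_{t-s}(x_i,z)$. By Taylor's formula,
\[
(N^p)'(s)\le Cp^2\gamma(t-s)\,F^{-1}\,\E\sum_{z,i}f_t(z)\,w_i\bar g_{t-s}(x_i,z)\cdot w_i\big(M^{t,z}_s+2\gamma(t-s)w_i\big)^{p-1}.
\]
With respect to the measure $F^{-1}\E\sum_{z,i}f_t(z)w_i\bar g_{t-s}(x_i,z)$, the $L^p$ norm of $M_s^{t,z}$ is $N(s)$, and that of $w_i$ is at most $2y(s)$. By H\"older's and Minkowski's inequalities,
\[
(N^p)'(s)\le Cp^2\gamma(t-s)y(s)\big(N(s)+4\gamma(t-s)y(s)\big)^{p-1}.
\]
Fix $s_0\le t$ and let $D=\sup_{s\le s_0}\gamma(t-s)y(s)$. Then $N(0)\le4\gamma(t)\le4D$, and $N'(s)\le Cp\,\gamma(t-s)y(s)$ whenever $s\le s_0$ and $N(s)\ge4pD$. Hence
\[
N(s_0)\le4pD+Cp\int_0^{s_0}\gamma(t-s)y(s)\,ds .
\]
By \eqref{eq:gamma} and the monotonicity of $e^{\eps s/2}\psi(s)$, the product $\gamma(t-s)\psi(s)$ is at most $C\int_s^{s+1}\gamma(t-r)\psi(r)\,dr$ if $s\le t-1$, and at most $C\psi(t)$ otherwise. Taking $s_0=t$ and $s_0=t-L$, we conclude by \eqref{eq:psi}.

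\begin{step}\label{st:4}
Let $p=\delta m/(2C_1)$, and fix $L$ such that $G_L^{\delta/(2C_1)}\le e^{-\theta'}$. Then $y\le2\psi$ for large $m$.
\end{step}

Suppose that $y\le2\psi$ on $[0,t]$. Integrate Step \ref{st:2} against $(p+1)\ell^p\,d\ell$, and use Doob's inequality $\E\widehat M_s^{p+1}\le4\,\E M_s^{p+1}$. By Steps \ref{st:1} and \ref{st:3}, on $[0,t]$ we have
\[
(y^p)'+p\eps y^p\le\frac C\delta\Big(\frac{2C_1p}{\delta m}\Big)^p\big(G_L^p+e^{-\theta'm}\big)\psi^p\le\frac{2C}\delta e^{-\theta'm}\psi^p\le\frac\eps2\psi^p
\]
for large $m$. Since $\psi(s)\le e^{\eps(t-s)/2}\psi(t)$, it follows that
\[
y(t)^p\le e^{-p\eps t}+\frac\eps2\int_0^te^{-p\eps(t-s)}\psi(s)^p\,ds\le2\psi(t)^p .
\]
Thus $y(t)<2\psi(t)$. As $y(0)=\psi(0)$ and both functions are continuous, $y$ never reaches $2\psi$. This proves Step \ref{st:4} and Lemma \ref{lem:weights}.

\section{Approximation on graphs with superquadratic growth}\label{sec:high}

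\begin{teo}\label{th:high}
Let $X$ have superquadratic growth. Suppose that $\mu$ is symmetric and $*\in\{w,s\}$, or that $(X,\mu)$ is unimodular and $*=w$. Then $0<\theta_*<\infty$ and
\[
\lim_{m\to\infty}\frac1m\log(\lambda_*^m-\lambda_*)=-\theta_* .
\]
\end{teo}

\begin{proof}
By Lemmas \ref{lem:trans}, \ref{lem:basic} and \ref{lem:explower}, it remains to prove survival for large $m$ when $\eps=e^{-\theta m}$ with $0<\theta<\theta_*$. We use the weighted process. For a test function $f$, the martingale part of $\sum_iw_if_t(x_i)$ has expected total quadratic variation at most
\begin{equation}\label{eq:qv}
\int_0^\infty\E\sum_iw_i^2\big(f_t^2+B(f_t^2)\big)(x_i)\,dt\le6F\int_0^\infty\|f_t\|_\infty\psi(t)\,dt,
\end{equation}
by Lemma \ref{lem:weights}.

If $*=w$, take $f_t=h$. The martingale $\sum_iw_ih(x_i)$ is bounded in $L^2$ and has positive mean. So its limit is positive with positive probability, and the process survives globally.

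Let $*=s$. For $t_0>0$ take
\[
f_t(x)=\int_{t\vee t_0}^\infty e^{t_0-r}g_{r-t}(x,o)\,dr .
\]
The function $\varphi=f_{t_0}$ satisfies $(2I-B)\varphi=\delta_o$. We have $f_t=g_{t_0-t}\varphi$ for $t\le t_0$ and $f_t=e^{t_0-t}\varphi$ for $t\ge t_0$, so $f$ is a test function. Let $w_r(o)$ be the total weight at $o$ at time $r$, and let $Z=\int_{t_0}^\infty e^{t_0-r}w_r(o)\,dr$. Then $\E Z=F$, and $\sum_iw_if_t(x_i)+\int_{t_0}^{t\vee t_0}e^{t_0-r}w_r(o)\,dr$ is a martingale. By \eqref{eq:qv}, Fubini's theorem and \eqref{eq:psi},
\[
\E Z^2\le F^2+24\,GF\,\Psi(t_0),\qquad\Psi(t_0):=\int_{t_0}^\infty e^{t_0-r}\psi(r)\,dr .
\]
By symmetry, $g_t(o,o)\ge g_{t+2}(o,o)\ge g_1(o,x)^2g_t(x,x)$. Letting $x$ range over representatives of the orbits, we get $g_t(o,o)\ge c\gamma(t)$, and so $F\ge cK(t_0)$.

We claim that $\liminf_{t\to\infty}\Psi(t)/K(t)<\infty$. The argument follows Rudin \cite{R} and Foss and Korshunov \cite{FK}. Suppose that $\Psi\ge RK$ on $[t_1,\infty)$, and let $0<\alpha<\eps/4$. By the formula for $\lambda_s$ we have $\int e^{\alpha t}K(t)\,dt=\infty$. Hence there is $b>1$ such that $\chi(t)=\min(e^{\alpha t},b)$ satisfies $\int\chi K=3/4$. Since $\chi$ is nondecreasing and submultiplicative,
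\[
R\Big(\frac34-\frac{e^{\alpha t_1}}2\Big)\le\int\chi\Psi\le\int\chi\psi\le\frac4\eps\sum_{n\ge0}\Big(\frac34\Big)^n=\frac{16}\eps .
\]
Letting $\alpha\to0$ gives $R\le64/\eps$, which proves the claim.

Therefore $\Prob(Z>0)\ge F^2/\E Z^2$ is bounded away from $0$ along a sequence $t_0\to\infty$. On $\{Z>0\}$ the vertex $o$ is occupied after time $t_0$. So the process survives locally.
\end{proof}

\section{Approximation on graphs with linear or quadratic growth}\label{sec:low}

In this section the growth has degree $d\in\{1,2\}$ and $B=\lambda_w\mu$. For a large time $T$ we write $J=\log T$. We begin with two lemmas on the BRW for $d=2$. Given $z$, let $Q(\varphi)=\langle\tilde h,\varphi\rangle/\tilde h(z)$, so that $Q(g_t(\cdot,z))=1$.

\begin{lem}\label{lem:ric}
Let $d=2$ and fix $A,\delta>0$. Suppose that $0\le s\le T$, $\eps\le A/T$, $0\le\varphi\le AJ^{-1}g_s(\cdot,z)$ and $\kappa(z)Q(\varphi)\log\frac{1+T}{1+s}\le1-\delta$. Let $U$ solve the equation in \eqref{eq:back} from time $s$, with $U_s=\varphi$. Then, uniformly in $t\in[s,T]$ as $T\to\infty$,
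\[
U_t\le\frac{C(A,\delta)}J\,g_t(\cdot,z),\qquad
e^{-\eps(t-s)}Q(U_t)=\frac{Q(\varphi)}{1-\kappa(z)Q(\varphi)\log\frac{1+t}{1+s}}+o(1/J).
\]
\end{lem}

\begin{proof}
Let $m_r=e^{-\eps(r-s)}Q(U_r)$, so that $m_r'=e^{-\eps(r-s)}Q(U_rBU_r)$. Let $t\le T$ be maximal such that $\int_s^t\|BU_r\|_\infty dr\le C_2+1$, where $C_2$ is chosen below. On $[s,t]$ we have $U_r\le Ae^{A+C_2+1}J^{-1}g_r(\cdot,z)$. Hence $U_rBU_r=O(J^{-2}(1+r)^{-1})g_r(\cdot,z)$ and $m_r'=O(J^{-2}(1+r)^{-1})$.

For $r\ge J(1+s)$, apply Duhamel's formula on $[r/J,r]$. The nonlinear term contributes $O(J^{-2}\log J)g_r(\cdot,z)$. The function $U_{r/J}$ has mass $o(1/J)$ outside $W^{J^{1/4}}_{r/J}(z)$. For $y$ in this set, \eqref{eq:llt} gives $g_{r-r/J}(x,y)=g_r(x,z)\tilde h(y)/\tilde h(z)+o(1/r)$. Since $m_r-m_{r/J}=o(1/J)$, we obtain
\begin{equation}\label{eq:profile}
\big\|e^{-\eps(r-s)}U_r-m_r\,g_r(\cdot,z)\big\|_\infty=o\big(1/(Jr)\big).
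\end{equation}
By \eqref{eq:coll}, $m_r'=(\kappa(z)m_r^2+o(J^{-2}))/(1+r)$ for $J(1+s)\le r\le T/J$. The other values of $r$ contribute $O(J^{-2}\log J)$ in total. Gronwall's lemma, applied to $Jm_r$ as a function of $\log(1+r)/J$, gives the second assertion on $[s,t]$.

In particular $m_r\le2A/(\delta J)$. By \eqref{eq:profile}, for large $T$ the integral $\int_s^t\|BU_r\|_\infty dr$ is bounded by a constant which depends on $A$ and $\delta$ but not on $C_2$. Taking $C_2$ equal to this constant forces $t=T$.
\end{proof}

\begin{lem}\label{lem:tail}
Let $d=2$, $\eps=0$, $\sigma>0$ and $\kappa(z)=\kappa$. Uniformly in $t\in[T,2T]$ and $x\in W^1_t(z)$,
\[
\Prob^{\delta_x}(\eta_t(z)>\sigma\kappa J^2)\ge T^{-1-\sigma-o(1)} .
\]
\end{lem}

\begin{proof}
We first bound $b_k$ from below. Fix $\delta\in(0,1/4)$. By \eqref{eq:llt} and \eqref{eq:coll} there are $A\ge1$ and $H$ such that, for $s\ge H$, $t\ge Hs$ and $x\in W^A_t(z)$,
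\[
\sum_{y,y'\in W^A_s(z)}g_{t-s}(x,y)\,g_s(y,z)B(y,y')g_s(y',z)\ge\frac{(1-\delta)\kappa}s\,g_t(x,z).
\]
By \eqref{eq:rec}, $\beta_k(t)=\min_{x\in W_t^A(z)}b_k(t,x)/g_t(x,z)$ satisfies $\beta_1=1$ and
\[
\beta_k(t)\ge(1-\delta)\kappa\sum_{j=1}^{k-1}\int_H^{t/H}\beta_j(s)\beta_{k-j}(s)\frac{ds}s .
\]
Let $L_k=\delta^{-1}(1+\log k)\log H$ and $\kappa'=(1-\delta)(1-4\delta)\kappa$. At least $(1-4\delta)(k-1)$ indices $j$ satisfy $\max(j,k-j)\le(1-\delta)k$, and for these $L_j,L_{k-j}\le L_k-\log H$. Keeping only these indices and the times with $\log s\ge L_k-\log H$, we get by induction
\[
\beta_k(t)\ge\big(\kappa'(\log t-L_k)\big)^{k-1}\qquad\text{for }\log t\ge L_k .
\]
Fix $\sigma<\sigma_1<\sigma_2$ and let $k=\lceil\sigma_1J\rceil$. Since $\delta$ is arbitrary,
\begin{equation}\label{eq:bk}
b_k(t,x)\ge(\kappa J)^kT^{-1-o(1)} .
\end{equation}

For $n=\rho\kappa J^2$ we have $\binom nk\le(en/k)^k=(\kappa J)^kT^{\phi(\rho)}$, where $\phi(\rho)=\frac kJ(1+\log\frac{\rho J}k)$. Now $\phi(\rho)\le\rho$, with equality only at $\rho=k/J$. So there is $c>0$ such that $\phi(\rho)\le(1-2c)\rho-c$ for $\rho\notin(\sigma,\sigma_2)$. For these values of $n$, with $a=(1-c)/(\kappa J)$,
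\[
\binom nk\le C(\kappa J)^kT^{-c}\big((1+a)^n-1\big).
\]
By Lemma \ref{lem:ric}, $u^{a,z}_t(x)\le C/T$. Hence these values of $\eta_t(z)$ give a negligible part of \eqref{eq:bk}. For the remaining values $\binom nk\le(\kappa J)^kT^{\sigma_2}$, so their probability is at least $T^{-1-\sigma_2-o(1)}$. Let $\sigma_2\downarrow\sigma$.
\end{proof}

We can now bound the critical parameters from below. For $d=2$ the estimate \eqref{eq:excess} would lose a factor $T$, which changes the constant in the exponent, so we count the ghosts more carefully.

\begin{lem}\label{lem:lowlower}
If $d=1$, then $\lambda_w^m-\lambda_w\ge cm^{-2}$. If $d=2$, then $\lambda_w^m-\lambda_w\ge\exp(-(1+o(1))\sqrt{m/\kappa})$.
\end{lem}

\begin{proof}
Take $\eps=0$ and start from $\delta_x$.

\emph{The case $d=1$.} Let $T=Am^2$, let $z$ be such that $x\in W^1_T(z)$, and put $N=\eta_T(z)$. By \eqref{eq:llt}, the times $s\in[T/4,T/2]$ in \eqref{eq:rec} give $b_2(T,x)\ge c$. Lemma \ref{lem:basic} gives $\E N\le C/\sqrt T$ and $\E N^3\le C\sqrt T$. So $\E[N(N-m)_+]\ge\E N^2-m\E N\ge c$ if $A$ is a large constant. By the Cauchy--Schwarz inequality, $\E(N-m)_+\ge c^2/\E N^3\ge c'/\sqrt T$. There are order $\sqrt T$ choices of $z$, so \eqref{eq:excess} bounds $\cS_T(x)$ below by a positive constant. Lemma \ref{lem:loss} gives the claim.

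\emph{The case $d=2$.} Fix $\sigma>1$, $\beta\in(1/\sigma,1)$ and $\delta\in(0,1)$. Define $T$ by $m=\sigma\kappa J^2$, and let $a=\beta/(\kappa J)$, so that $(1+a)^m=T^{\sigma\beta+o(1)}$. Take $t,z$ as in Lemma \ref{lem:tail}. Write $E=\{\eta_t(z)>m\}$ and $u=u^{a,z}$. The processes
\[
\Pi_s=\prod_y(1+u_{t-s}(y))^{\eta_s(y)},\qquad D_s=(1+a)^{-m}(\Pi_s-1)
\]
are nonnegative martingales, and the conditional probability of $E$ given the past at time $s$ is at most $2D_s$. Let $\tau$ be the first time $s\le t-T^\delta$ at which $D_s\ge1/(t-s)$, with $\tau=\infty$ if there is none. We first show that
\begin{equation}\label{eq:barrier}
\Prob(E,\tau<\infty)\le T^{-1-\sigma-c}.
\end{equation}
Split $[\delta,1]$ into finitely many intervals $[\alpha_1,\alpha_2]$ with $\alpha_1<\alpha_2<\sigma\beta\alpha_1$. For one of them put $r=T^{\alpha_1}$. By optional stopping, for $p>1$,
\[
\Prob(E,\ r\le t-\tau\le2T^{\alpha_2})\le CT^{\alpha_2(p-1)}\,\E D_{t-r}^p\le T^{\alpha_2(p-1)-\sigma\beta p+o(1)}\big(\E\Pi_{t-r}^p-1\big).
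\]
The last factor is $U_t(x)$, where $U$ solves the equation in \eqref{eq:back} with $U_r=(1+u_r)^p-1$. By Lemma \ref{lem:ric} applied to $u$, we have $U_r\le CJ^{-1}g_r(\cdot,z)$ and $\kappa JQ(U_r)\to p\beta/(1-\beta\alpha_1)$. The same lemma applied to $U$ gives $U_t(x)\le C/T$, provided that
\[
1<p<p_0:=\frac{1-\beta\alpha_1}{\beta(1-\alpha_1)} .
\]
Since $\alpha_2(p_0-1)-\sigma\beta p_0+\sigma=(p_0-1)(\alpha_2-\sigma\beta\alpha_1)<0$, taking $p$ close to $p_0$ proves \eqref{eq:barrier}.

On $E\cap\{\tau=\infty\}$, some birth suppressed before $\tau$ has a ghost descendant at $z$ at time $t$. Consider a birth suppressed at $y$ at a time $s\le\tau$, and let $N$ be the number of its descendants at $z$ at time $t$. Given the past, the probability of $E\cap\{N\ge1\}$ is at most $g_{t-s}(y,z)$. If $t-s\ge T^\delta$, it is also at most
\[
(1+a)^{-m}\Pi_{s-}\,\E\big[(1+a)^N;N\ge1\big]\le\frac2{t-s}\Big(1+\frac1a\Big)u_{t-s}(y)\le\frac{Cg_{t-s}(y,z)}{t-s}.
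\]
Let $\ell(s,y)$ be the expected rate of suppressed births at $y$ at time $s$. By Lemma \ref{lem:tail} and \eqref{eq:barrier},
\[
T^{-1-\sigma-o(1)}\le\Prob(E,\tau=\infty)\le CT^\delta\int_0^t\sum_y\ell(s,y)\,\frac{g_{t-s}(y,z)}{1+t-s}\,ds .
\]
Sum over the order $T$ admissible vertices $z$ and integrate over $t\in[T,2T]$. This gives $\cS_{2T}(x)\ge T^{1-\sigma-\delta-o(1)}$. By Lemma \ref{lem:loss}, $\lambda^m_w-\lambda_w\ge T^{-\sigma-\delta-o(1)}$. Let $\delta\downarrow0$ and $\sigma\downarrow1$.
\end{proof}

\begin{lem}\label{lem:block}
Let $d=1$ and $\eps=A_2/m^2$ with $A_2$ a sufficiently large constant, or let $d=2$ and $\eps=\exp(-\sqrt{m/(\sigma\kappa)})$ with $\sigma>1$. For large $m$ the BRW$_m$ survives globally. If $v=0$, it survives locally.
\end{lem}

\begin{proof}
We will choose, in this order, a small $\delta$ and large $A$, $A_1$, $A_2$. Let $T=A/\eps$ and $n=\lceil A_1T\rceil$. For $(i,j)\in\Z\times\N$ define blocks and tubes by
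\begin{align*}
D_{i,j}&=\{x:|\bar x-i\sqrt Te_1-jTv|\le\sqrt T\},\\
\Lambda_{i,j}&=\{(x,t):jT\le t\le(j+1)T,\ |\bar x-i\sqrt Te_1-tv|\le A_0\sqrt T\}.
\end{align*}
By \eqref{eq:llt} and \eqref{eq:doob} we can fix $A_0$ and $c_1$, depending only on $(X,\mu)$, with the following property. In the BRW killed outside $\Lambda_{i,j}$, a particle in $D_{i,j}$ at time $jT$ has on average at least $c_1e^A$ descendants in each of $D_{i\pm1,j+1}$ at time $(j+1)T$. The martingale $e^{-\eps t}\langle\eta_t,h\rangle$ shows that the second moment of the number of its descendants is at most $Ce^{2A}T$.

Suppose that the BRW$_m$ has at least $n$ particles in $D_{i,j}$ at time $jT$. Select $n$ of them and keep at each vertex a fraction $\delta$, rounded up. We obtain a configuration $\xi\le2\delta m$ with between $\delta n$ and $n$ particles. Run the BRW$_m$ and its ghosts from $\xi$, killing all particles outside $\Lambda_{i,j}$, and count time from $jT$. Choose $A$ such that $c_1\delta e^A\ge3$. By Chebyshev's inequality, with probability at least $1-Ce^{2A}/A_1$, each of $D_{i\pm1,j+1}$ contains at least $2n$ particles at time $T$, ghosts included.

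We claim that, with probability as close to $1$ as we wish, at most $n$ ghosts are alive at time $T$. This suffices. Indeed, the BRW$_m$ then has at least $n$ particles in both blocks with high probability, using only the clocks in $\Lambda_{i,j}$. The tubes $\Lambda_{i,j}$ and $\Lambda_{i',j}$ are disjoint for $|i-i'|>2A_0$. By the comparison theorem of \cite[Section 4]{D}, the blocks holding at least $n$ particles dominate an oriented percolation with a fixed range of dependence and density close to $1$. With positive probability, the cluster of $(0,0)$ in such a percolation contains infinitely many points $(0,j)$. Finally, a single particle produces $n$ particles in $D_{0,0}$ with positive probability, since $m|D_{0,0}|\ge n$.

\emph{Proof of the claim for $d=2$.} Here $m\sim\sigma\kappa J^2$. Let $a=\beta/(\kappa J)$ with $1/\sigma<\beta<1$. Lemma \ref{lem:ric} with time horizon $1/\eps$ gives $\langle\xi,u_t^{a,z}\rangle\le C\delta m/J$ for $t\le1/\eps$, with $C$ independent of $A$ and $\delta$. With time horizon $T$ it gives $\langle\xi,u_t^{a,z}\rangle\le C(A)n\eps/J=o(1)$ for $1/\eps\le t\le T$. So, if $\delta$ is small, for $t\le T$,
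\[
\Prob^\xi(\eta_t(z)\ge m)\le(1+a)^{-m}\exp\langle\xi,u_t^{a,z}\rangle\le T^{-1-c}.
\]
The tube has volume $O(T^2)$, and births onto a vertex are attempted at rate at most $Cm$. Hence the expected number of ghosts at time $T$ is $O(mT^{1-c})=o(n)$.

\emph{Proof of the claim for $d=1$.} Let $M_t(y)$ be the compensated difference between the numbers of attempted births and of deaths at $y$ in the BRW$_m$. These martingales have no common jumps, and each jumps by $\pm1$ at rate at most $Cm$. Suppression and killing only remove particles, so Duhamel's formula gives
\begin{gather*}
\eta^m_t(z)\le e^{\eps t}(\xi g_t)(z)+e^{\eps t}\tilde h(z)Z_t(z),\\
Z_t(z):=\sum_y\int_0^te^{-\eps s}\,\frac{g_{t-s}(y,z)}{\tilde h(z)}\,dM_s(y).
\end{gather*}
The first term is at most $C\delta m$ for $t\le1/\eps$, and at most $Ce^An\sqrt\eps\le C'e^AAA_1m/\sqrt{A_2}$ for $1/\eps\le t\le T$. So it is at most $m/2$ if $\delta$ is small and $A_2$ is large. Therefore $\eta_t^m(z)=m$ implies $Z_t(z)\ge2c_2m$, where $c_2=e^{-A}/(4\max\tilde h)$.

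Given $(z,t)$ and $(z',t')$, let $\varrho=1+\sqrt{|t-t'|}+|(\bar z-tv)-(\bar z'-t'v)|$. The integrand of $Z_t(z)-Z_{t'}(z')$ is bounded, and its square, summed over $y$ and integrated over $s$, is at most $C\varrho$. Indeed, by \eqref{eq:llt}, replacing $g$ by its Gaussian approximation at time lags $r\ge1$ costs $O(1)$. The Gaussian terms contribute at most $Cr^{-1/2}$ at a lag $r\le\varrho^2$, and at most $C\varrho^2r^{-3/2}$ at larger lags. By the Burkholder--Rosenthal inequality \cite{Bu},
\begin{equation}\label{eq:incr}
\|Z_t(z)-Z_{t'}(z')\|_{12}\le C\sqrt{m\varrho}.
\end{equation}
For $1\le2^k\le\sqrt T$, the tube is covered by $C2^{3k}$ sets in each of which $\varrho\le C\sqrt T2^{-k}$. Chaining over the points of the tube with integer times, we get
\[
\big\|\max|Z_t(z)|\big\|_{12}\le C\sum_{k\ge0}2^{k/4}\big(m\sqrt T2^{-k}\big)^{1/2}\le Cm(A/A_2)^{1/4}.
\]
The same bound holds for a tube which is wider by $|v|$. So, if $A_2$ is large, with probability close to $1$ we have $Z_{\lfloor t\rfloor}(z)\le c_2m$ for all $(z,t)$ in the tube. On this event, a suppressed birth at $(z,t)$ requires $Z_{t-}(z)-Z_{\lfloor t\rfloor}(z)\ge c_2m$. By \eqref{eq:incr}, the expected number of births attempted at such points is $O(m\cdot T^{3/2}\cdot m^{-6})=o(1)$. Hence with probability close to $1$ there are no ghosts at all.
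\end{proof}

\begin{teo}\label{th:low}
\begin{enumerate}
\item If $X$ has linear growth, then $cm^{-2}\le\lambda_w^m-\lambda_w\le Cm^{-2}$ for all large $m$.
\item If $X$ has quadratic growth and $\kappa$ is given by \eqref{eq:kappa}, then
\[
\lim_{m\to\infty}\frac1{\sqrt m}\log(\lambda^m_w-\lambda_w)=-\frac1{\sqrt\kappa}.
\]
\end{enumerate}
If $v=0$, and in particular if $\mu$ is symmetric, then $\lambda_s=\lambda_w$ and the same estimates hold for $\lambda_s^m-\lambda_s$.
\end{teo}

\begin{proof}
Combine Lemmas \ref{lem:lowlower} and \ref{lem:block}, letting $\sigma\downarrow1$ when $d=2$. If $v=0$, Lemma \ref{lem:block} bounds $\lambda_s^m-\lambda_w$ as well. We conclude by $\lambda_w\le\lambda_s\le\lambda^m_s$ and $\lambda^m_w\le\lambda^m_s$.
\end{proof}

For the simple random walk on $\Z^2$ we have $h=\tilde h=1$ and $\Sigma=I/2$, so $\kappa=1/(2\pi)$. The next corollary uses a projection, as is done with local isomorphisms in \cite[Section 6]{BZ}.

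\begin{cor}\label{cor:all}
On every infinite quasi-transitive weighted graph, $\lambda_w^m-\lambda_w\le Cm^{-2}$ for all large $m$. The exponent $2$ cannot be improved in this generality.
\end{cor}

\begin{proof}
If $\Gamma$ is unimodular, apply Theorems \ref{th:high} and \ref{th:low}. Otherwise the modular function is a nontrivial homomorphism from $\Gamma$ to the positive rationals, equal to $1$ on the vertex stabilizers \cite[Chapter 8]{LP}. Composing it with a suitable $p$-adic valuation, we obtain a normal subgroup $\Gamma_0$ which contains all stabilizers and satisfies $\Gamma/\Gamma_0\cong\Z$.

Let $Y$ be the set of $\Gamma_0$-orbits, with weights $\mu_Y([x],[y])=\sum_{y'\in[y]}\mu(x,y')$. The group $\Z$ acts freely on $(Y,\mu_Y)$ with finitely many orbits, so $Y$ has linear growth. The BRW on $X$ projects onto the BRW on $Y$, hence $\lambda_w(X)=\lambda_w(Y)$. The process on $X$ with at most $m$ particles in each $\Gamma_0$-orbit projects onto the BRW$_m$ on $Y$, and it is dominated by the BRW$_m$ on $X$. Thus $\lambda_w^m(X)\le\lambda_w^m(Y)$. Theorem \ref{th:low}(1) gives both the bound and its optimality.
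\end{proof}

\section{Final remarks}\label{sec:final}

For symmetric weights, \eqref{eq:main} covers every infinite quasi-transitive graph and both critical parameters. In the superquadratic case the error is governed by one finite-time event of the BRW, the overcrowding of a vertex by the family of a single particle. The following questions are not settled by our arguments.
\begin{itemize}
\item On graphs with linear growth, does $m^2(\lambda_w^m-\lambda_w)$ converge? We only determine its order.
\item What is the rate for the weak parameter when $\mu$ is not symmetric and $\Gamma$ is not unimodular? Lemma \ref{lem:explower} and Corollary \ref{cor:all} place it between $e^{-Cm}$ and $Cm^{-2}$, and the proof of Theorem \ref{th:high} gives the exact exponent whenever $G<\infty$.
\item Which rates occur for the strong parameter when $\mu$ is not symmetric? By Remark \ref{rem:drift}, the error can be at least of order $(\log m)^{-2}$.
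\end{itemize}

\begin{thebibliography}{99}

\bibitem{BZ1} D.~Bertacchi, F.~Zucca, Critical behaviors and critical values of branching random walks on multigraphs, J.~Appl.~Probab.~\textbf{45} (2008), 481--497.

\bibitem{BZ} D.~Bertacchi, F.~Zucca, Approximating critical parameters of branching random walks, J.~Appl.~Probab.~\textbf{46} (2009), 463--478; arXiv:0710.3792.

\bibitem{BDS} M.~Bramson, R.~Durrett, G.~Swindle, Statistical mechanics of crabgrass, Ann.~Probab.~\textbf{17} (1989), 444--481.

\bibitem{BD} \'E.~Brunet, B.~Derrida, Shift in the velocity of a front due to a cutoff, Phys.~Rev.~E \textbf{56} (1997), 2597--2604.

\bibitem{Bu} D.~L.~Burkholder, Distribution function inequalities for martingales, Ann.~Probab.~\textbf{1} (1973), 19--42.

\bibitem{D} R.~Durrett, Ten lectures on particle systems, Lecture Notes in Math.~\textbf{1608}, Springer, 1995.

\bibitem{DP} R.~Durrett, E.~A.~Perkins, Rescaled contact processes converge to super-Brownian motion in two or more dimensions, Probab.~Theory Related Fields \textbf{114} (1999), 309--399.

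\bibitem{FK} S.~Foss, D.~Korshunov, Lower limits and equivalences for convolution tails, Ann.~Probab.~\textbf{35} (2007), 366--383.

\bibitem{G} D.~Griffeath, The binary contact path process, Ann.~Probab.~\textbf{11} (1983), 692--705.

\bibitem{IKK} S.~Ishiwata, H.~Kawabi, M.~Kotani, Long time asymptotics of non-symmetric random walks on crystal lattices, J.~Funct.~Anal.~\textbf{272} (2017), 1553--1624.

\bibitem{KS} A.~Kr\'amli, D.~Sz\'asz, Random walks with internal degrees of freedom. I. Local limit theorems, Z.~Wahrsch.~Verw.~Gebiete \textbf{63} (1983), 85--95.

\bibitem{LZ} S.~P.~Lalley, X.~Zheng, Occupation statistics of critical branching random walks in two or higher dimensions, Ann.~Probab.~\textbf{39} (2011), 327--368.

\bibitem{LS} T.~M.~Liggett, F.~Spitzer, Ergodic theorems for coupled random walks and other systems with locally interacting components, Z.~Wahrsch.~Verw.~Gebiete \textbf{56} (1981), 443--468.

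\bibitem{LP} R.~Lyons, Y.~Peres, Probability on trees and networks, Cambridge Univ.~Press, 2016.

\bibitem{M} S.~M\"uller, Interacting growth processes and invariant percolation, Ann.~Appl.~Probab.~\textbf{25} (2015), 268--286.

\bibitem{R} W.~Rudin, Limits of ratios of tails of measures, Ann.~Probab.~\textbf{1} (1973), 982--994.

\bibitem{ST} N.~Seifter, V.~I.~Trofimov, Automorphism groups of graphs with quadratic growth, J.~Combin.~Theory Ser.~B \textbf{71} (1997), 205--210.

\bibitem{W} W.~Woess, Random walks on infinite graphs and groups, Cambridge Tracts in Math.~\textbf{138}, Cambridge Univ.~Press, 2000.

\bibitem{Z} F.~Zucca, Survival, extinction and approximation of discrete-time branching random walks, J.~Stat.~Phys.~\textbf{142} (2011), 726--753.

\end{thebibliography}
\end{document}
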